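# Exceptional Θ-correspondences without a dual pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be the minimal representation of a split group of type $E_7$ or $E_8$ over a local field of characteristic $0$. We decompose $V$ under the symmetric subgroups $SL(8)$ and $Spin(16)$. The decomposition is multiplicity free and is indexed by generic tempered representations of $SL(2)$, although no $SL(2)$ commutes with these subgroups. On spherical representations the resulting lift is functorial in the sense of Arthur.

## Introduction

Let $F$ be a local field of characteristic $0$, let $G$ be the split simply connected group of type $E_7$ or $E_8$ over $F$, and let $V$ be its unitary minimal representation [KS]. Magaard and Savin [MS] obtained Langlands lifts by restricting $V$ to dual pairs. For one of their pairs, $G_2\times PGSp_6$, $p$-adic Howe duality is now a theorem [GS2]. Further pairs are studied in [BGS], [FL] and [S].

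We restrict $V$ to a subgroup that has no partner. Let $H=SL(8)$ in type $E_7$ and $H=Spin(16)$ in type $E_8$. The image of $H$ in $G$ is a symmetric subgroup with finite centralizer. Nevertheless, $H$ behaves as if it formed a dual pair with $SL(2)$. We prove that
$$V|_H\cong\int^{\oplus}\Theta(\tau)\,d\mu(\tau),$$
where $\tau$ runs over the tempered representations of $SL_2(F)$ that are generic for one fixed character, and $\mu$ is the Plancherel measure. The representations $\Theta(\tau)$ are irreducible and pairwise inequivalent.

Each $\Theta(\tau)$ is characterized by a Fourier–Jacobi coefficient. If $\tau$ is a principal series, then $\Theta(\tau)$ is a degenerate principal series. If $F$ is $p$-adic, $H=SL(8)$ and $\tau$ is square integrable, then $\Theta(\tau)$ comes from a Speh representation. We also show that $V$ is multiplicity free under every split symmetric subgroup of $G$. The residual characteristic plays no role.

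Over $\mathbb R$, Kobayashi [K] proved that minimal representations have bounded multiplicities under symmetric subgroups. We know of no earlier decomposition for the two subgroups above.

Several ideas in the proof are borrowed. Comparing the operator algebras generated by two subgroups is Howe's method in the theory of rank [H]. Recognizing a lift by its Fourier–Jacobi coefficients is due to Ikeda [I], and a local Fourier–Jacobi functor was used for small representations by Weissman [W]. The $L^2$ approach to exceptional correspondences follows Gan and Gomez [GG]. The Weil representations in Section 4 appear in the trace formulas of Mao and Rallis [MR].

The scope of the result is limited. It is a unitary branching law, and it settles none of the major open cases of functoriality for exceptional groups. We do not classify all smooth quotients of $V$, and we do not treat $Sp(8)$ in $E_6$. For $Spin(16)$ we characterize the discrete constituents uniquely, but we do not compute their Langlands parameters.

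Section 1 introduces the Fourier–Jacobi functor. In Section 2 we single out a class of representations of $SL(2k)$ and $Spin(4k)$ on which this functor is fully faithful. Section 3 computes it on degenerate principal series, and Section 4 computes it on $V$. The branching law is proved in Section 5, and the Speh representations are identified in Section 6. Section 7 treats the remaining symmetric subgroups.

## 1. Minimal representation

All representations are unitary, and induction is normalized. Algebraic groups are identified with their $F$-points. Fix a non-trivial character $\psi$ of $F$, and put $\psi_t(s)=\psi(ts)$.

Consider a split, simply connected, simply laced group, with roots normalized by $(\alpha,\alpha)=2$. Fix roots $\alpha$ and $\gamma$ with $(\alpha,\gamma)=1$. We use the following subgroups.

- $Z\cong F$ is the root subgroup of $\alpha$.
- $N_\alpha$ is the Heisenberg group generated by $Z$ and the root subgroups with $(\beta,\alpha)=1$.
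- $M$ is generated by the root subgroups with $(\beta,\alpha)=0$.
- $P=\gamma^\vee(F^\times)\,MN_\alpha$.

The Schrödinger representation of $N_\alpha$ with central character $\psi$ extends to a Weil representation $\omega$ of $MN_\alpha$. This is classical in types $A$ and $D$; for type $E$ see [KS]. The extension is unique, because $M$ is generated by copies of $SL_2(F)$ and so has no characters.

We shall use the usual formulas for $\omega$. Write $N_\alpha/Z$ as a sum of two Lagrangian subspaces spanned by root vectors. In the corresponding model:

1. a subgroup $SL_m\subset M$ preserving both subspaces acts by linear substitutions;
2. a root subgroup centralizing the subspace that acts by multiplication acts by a quadratic phase;
3. the coroots of $M$ act by normalized dilations.

To see (3), note that each root $SL_2$ in $M$ preserves some such pair of subspaces, and that partial Fourier transforms carry normalized dilations to normalized dilations.

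Let $\sigma$ be a representation with no $Z$-fixed vectors. The group $\gamma^\vee(F^\times)$ permutes the non-trivial characters of $Z$ simply transitively. By Mackey theory and the Stone–von Neumann theorem,
$$\sigma|_P\cong \operatorname{Ind}_{MN_\alpha}^{P}\big(\omega\otimes FJ(\sigma)\big)$$
for a unique representation $FJ(\sigma)$ of $M$. Moreover
$$\operatorname{Hom}_P(\sigma,\sigma')=\operatorname{Hom}_M\big(FJ(\sigma),FJ(\sigma')\big).\tag{1.1}$$
The functor $FJ$ commutes with direct sums and direct integrals.

The only fact we need about the minimal representation is the following ([KS]; see also [GS1]).

**Theorem 1.1.** *Let the group be of type $E_6$, $E_7$ or $E_8$. Its minimal representation $V$ has no $Z$-fixed vectors, and $V|_P\cong\operatorname{Ind}_{MN_\alpha}^P\omega$.*

Let $\Phi'$ be a closed root subsystem containing $\alpha$ and $\gamma$. Let $H'$ be the corresponding simply connected group, with subgroups $M'$ and $N'_\alpha$ defined as above. Let $\mathfrak p$ be the span of the root vectors of the roots $\beta\notin\Phi'$ with $(\beta,\alpha)=1$.

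**Proposition 1.2.** *The space $\mathfrak p$ is symplectic, and $FJ(V|_{H'})$ is the Weil representation $\omega_{\mathfrak p}$ of $M'$ attached to it.*

*Proof.* Suppose $(\beta,\alpha)=1$. Then $\beta\in\Phi'$ if and only if $\alpha-\beta\in\Phi'$. Hence $N_\alpha/Z$ is the orthogonal sum of $N'_\alpha/Z$ and $\mathfrak p$. It follows that $\omega$ restricts to $M'N'_\alpha$ as $\omega'\otimes\omega_{\mathfrak p}$. Both inductions are taken along the same group $\gamma^\vee(F^\times)$, so the claim follows from Theorem 1.1. ∎

## 2. Groups $SL(2k)$ and $Spin(4k)$

We treat two chains of groups $H_1\subset H_2\subset H_3\subset H_4=H$ at the same time. In each chain we fix four mutually orthogonal roots.

| | $H_k$ | roots of $H$ | $\alpha_4,\ \alpha_3,\ \alpha_2,\ \alpha_1$ |
|---|---|---|---|
| case A | $SL(2k)$ | $e_i-e_j$ | $e_1-e_8,\ e_2-e_7,\ e_3-e_6,\ e_4-e_5$ |
| case D | $Spin(4k)$ | $\pm e_i\pm e_j$ | $e_1+e_2,\ e_3+e_4,\ e_5+e_6,\ e_7+e_8$ |

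Here $1\le i\ne j\le 8$. The roots of $H_k$ are those involving only the indices that occur in $\alpha_1,\dots,\alpha_k$. We write $SL_2(\beta)$ for the $SL_2$ attached to a root $\beta$.

Let $Q=LN$ be the Siegel parabolic subgroup of $H_k$. The roots of $N$ are the $e_i-e_j$ with $i\le4<j$ in case A, and the $e_i+e_j$ in case D. The root $\alpha_1$ is the unique simple root in $N$. The derived group $L'$ of $L$ is $SL_k\times SL_k$ in case A and $SL_{2k}$ in case D.

The dual of $N$ is the Jordan algebra $J_k$ of $k\times k$ Hermitian matrices over $F+F$ in case A, and over $M_2(F)$ in case D. Concretely, these are the $k\times k$ matrices and the alternating $2k\times 2k$ matrices. We write $\det$ for the norm of $J_k$, which is the Pfaffian in case D. The group $L'$ preserves $\det$ and is transitive on each of its non-zero level sets.

The group $L'N$ acts on $L^2(J_k)$. The subgroup $N$ acts through multiplication by characters, and $L'$ acts by substitution.

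**Definition 2.1.** A representation of $H_k$ is of *Ikeda type* if its restriction to $L'N$ is contained in a multiple of $L^2(J_k)$.

Mackey theory gives an equivalent form of this condition. The restriction to $Q$ must be a finite sum of representations
$$\operatorname{Ind}_{L_\xi N}^{Q}(E_\xi\otimes\psi_\xi),\qquad \det\xi\ne0,$$
where $L_\xi$ is the stabilizer of $\xi$ and $L_\xi\cap L'$ acts trivially on $E_\xi$. In this form the condition visibly passes to almost every component of a direct integral decomposition.

For $k=1$, a representation of Ikeda type is just a representation of $SL_2(\alpha_1)$ with no vectors fixed by the root subgroup $U$ of $\alpha_1$. In case D the second factor of $Spin(4)$ acts trivially.

Let $k\ge2$. We apply Section 1 to $H_k$, taking $\alpha=\alpha_k$ and $\gamma$ a root of $L'$. Then $M=S\times H_{k-1}$, where $S$ is trivial in case A and is an $SL_2$ inside $L'$ in case D. Let $L_0'$ and $N_0$ be the analogues of $L'$ and $N$ in $H_{k-1}$.

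On the open subset $t\neq 0$ of $J_k$ we use the coordinates $(t,b,\xi_0)$ given by
$$\xi=\begin{pmatrix}t&b\\ b^*&\xi'\end{pmatrix},\qquad \xi_0=\xi'-t^{-1}b^*b\in J_{k-1}.$$
Note that $\det\xi=t\det\xi_0$.

**Proposition 2.2.** *Let $\sigma$ be a representation of $H_k$ of Ikeda type. Then $S$ acts trivially on $FJ(\sigma)$, and $FJ(\sigma)$ is a representation of $H_{k-1}$ of Ikeda type.*

*Proof.* The group $P\cap L'N$ contains $\gamma^\vee(F^\times)$, $N_\alpha$ and $SL_0'N_0$. So $FJ$ can be applied to $L^2(J_k)$, and the result is a representation of $SL'_0N_0$. It suffices to show that this representation is $L^2(J_{k-1})$, with $S$ acting trivially.

The group $Z$ acts by $\psi_t$, and $N_\alpha\cap N$ acts by characters depending on $t$ and $b$. The group $N_\alpha\cap L$ translates $b$ and fixes $t$ and $\xi_0$. Thus, for $t=1$, the functions of $b$ form the Schrödinger representation of $N_\alpha$.

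The group $SL_0'$ acts linearly on $b$ and on $\xi_0$, and $S$ fixes $\xi_0$. An element $n\in N_0$ acts by
$$\psi(\langle n,\xi'\rangle)=\psi(\langle n,b^*b\rangle)\,\psi(\langle n,\xi_0\rangle).$$
The operators in the variable $b$ are those of $\omega$, by formulas (1) and (2) of Section 1. The operators in the variable $\xi_0$ are those of $L^2(J_{k-1})$. ∎

In general the restriction to $P$ does not determine a representation. For Ikeda type it does.

**Theorem 2.3.** *Let $k\ge2$, and let $\sigma$ and $\sigma'$ be representations of $H_k$ of Ikeda type. Then*
$$\operatorname{Hom}_{H_k}(\sigma,\sigma')=\operatorname{Hom}_{H_{k-1}}\big(FJ(\sigma),FJ(\sigma')\big).$$
*In particular, $\sigma$ is determined by the representation $FJ^{k-1}(\sigma)$ of $SL_2$, and is irreducible exactly when $FJ^{k-1}(\sigma)$ is.*

*Proof.* By (1.1) and Proposition 2.2, the right side equals $\operatorname{Hom}_P(\sigma,\sigma')$. So we must show that every $P$-map is an $H_k$-map.

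Let $\Gamma\subset P\cap L'N$ be the group generated by $N$, $N_\alpha\cap L$, $L_0'$ and $\gamma^\vee(F^\times)$. We compute its commutant on $L^2(J_k)$.

An operator commuting with $N$ is multiplication by a bounded function $f(t,b,\xi_0)$. If it also commutes with $N_\alpha\cap L$, then $f$ does not depend on $b$. If it commutes with $L'_0$ as well, then $f$ depends only on $t$ and $\det\xi_0$. Finally, $\gamma^\vee(F^\times)$ is transitive on the values of $t$ and preserves $t\det\xi_0$. Hence the commutant of $\Gamma$ consists of the bounded functions of $\det\xi$.

These functions commute with $L'N$. Therefore $\Gamma$ and $L'N$ generate the same von Neumann algebra on $L^2(J_k)$. The same is then true on every subrepresentation of a multiple of $L^2(J_k)$, and in particular on $\sigma\oplus\sigma'$.

It follows that a $P$-map $\sigma\to\sigma'$ commutes with $L'$. It also commutes with $M$. The groups $L'$ and $M$ together contain the $SL_2$ of every simple root, so they generate $H_k$. ∎

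## 3. Degenerate principal series

Let $\lambda$ be the fundamental weight of $H_k$ attached to the simple root $\alpha_1$. It is a character of the opposite parabolic subgroup $\overline Q$. For a unitary character $\chi$ of $F^\times$, put
$$I_k(\chi)=\operatorname{Ind}_{\overline Q}^{H_k}(\chi\circ\lambda).$$
Thus $I_1(\chi)$ is a principal series of $SL_2$, which we denote by $\tau_\chi$.

**Proposition 3.1.** *The representation $I_k(\chi)$ is of Ikeda type, and $FJ(I_k(\chi))\cong I_{k-1}(\chi)$ for $k\ge2$.*

*Proof.* Restriction to the big cell identifies $I_k(\chi)$ with $L^2(N)$. The Fourier transform identifies this with $L^2(J_k)$ as a representation of $L'N$. This proves the first statement.

Put $R=M\cap\overline Q$ and $Y=N_\alpha\cap L$. Since $P$ contains $N$, the $P$-orbit of the base point of $\overline Q\backslash H_k$ has full measure. Its stabilizer is $\gamma^\vee(F^\times)RY$. Hence the restriction of $I_k(\chi)$ to $MN_\alpha$ is $\operatorname{Ind}_{RY}^{MN_\alpha}(\chi\circ\lambda)$.

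The component of this representation on which $Z$ acts by $\psi$ is
$$\operatorname{Ind}_{RN_\alpha}^{MN_\alpha}\Big((\chi\circ\lambda)\otimes\operatorname{Ind}_{YZ}^{N_\alpha}\psi\Big).$$
Here $Y$ is Lagrangian and is normalized by $R$. By the formulas of Section 1, the natural action of $R$ on $\operatorname{Ind}_{YZ}^{N_\alpha}\psi$ is the action through $\omega$. So the component is
$$\omega\otimes\operatorname{Ind}_R^M(\chi\circ\lambda).$$
The weight $\lambda$ restricts to the corresponding fundamental weight of $H_{k-1}$, and it is trivial on $S$. The second factor is therefore $I_{k-1}(\chi)$. ∎

## 4. Groups $E_7$ and $E_8$

In case A, let $G$ be of type $E_7$. Its roots are those of $H$ together with the vectors $\frac12(\pm1,\dots,\pm1)$ having four minus signs. In case D, let $G$ be of type $E_8$. Its roots are those of $H$ together with the vectors $\frac12(\pm1,\dots,\pm1)$ having an even number of minus signs. Let $V$ be the minimal representation of $G$.

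**Proposition 4.1.** *The restriction of $V$ to $H$ is of Ikeda type.*

*Proof.* The vector
$$\theta=\tfrac12(\alpha_1+\alpha_2+\alpha_3+\alpha_4)$$
is a root of $G$, but not of $H$. It is orthogonal to the roots of $L'$, and $(\beta,\theta)=1$ for every root $\beta$ of $N$.

The symplectic space $N_\theta/Z_\theta$ has dimension $32$ in case A and $56$ in case D. The abelian group $N$ has dimension $16$ or $28$, so it is Lagrangian. The roots $\theta-\beta$ span a complementary Lagrangian subspace, and $L'$ preserves both subspaces.

Consequently every Weil representation attached to $N_\theta$ restricts to $L'N$ as $L^2(J_4)$. By Theorem 1.1, applied to the root $\theta$, the restriction of $V$ to $L'N$ is a multiple of $L^2(J_4)$. ∎

It remains to compute $FJ^3(V)$. We first need a classical fact, which underlies the stable range correspondence for $SL(2)$ (compare [L]).

Let $E$ be a split quadratic space of even dimension at least $6$, and let $W$ be a symplectic plane. Write $E=X\oplus E_0\oplus X^*$ with $X$ an isotropic plane. The stabilizer of $X$ is a Heisenberg parabolic subgroup of $Spin(E)$. Its subgroup $M$ is generated by $SL(X)$ and the root subgroups of $Spin(E_0)$.

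**Lemma 4.2.** *Let $\Omega$ be the Weil representation of $SL(W)\times Spin(E)$. Then $FJ(\Omega)\cong L^2(SL_2)$. The group $SL(W)$ acts by left translations, $SL(X)$ acts by right translations, and the root subgroups of $Spin(E_0)$ act trivially.*

*Proof.* In the mixed model, $\Omega$ consists of functions $f$ on $\operatorname{Hom}(X,W)$ with values in the Weil representation $\Omega_0$ attached to $W\otimes E_0$.

For suitable bases, $Z$ acts at the point $x$ by $\psi_{\det x}$. An element $n\in X\otimes E_0$ acts at $x$ by the Heisenberg operator of $(x\otimes1)n$. The group $SL(X)$ acts by substitution, and $Spin(E_0)$ acts through $\Omega_0$. The group $SL(W)$ acts by substitution combined with $\Omega_0$.

On the fiber $\det x=1$, write $f(x)=\Omega_0(x)f'(x)$. On $f'$ the Heisenberg group acts by operators independent of $x$, and $SL(W)$ acts by left translation alone. An element $h\in SL(X)$ acts by right translation combined with $\Omega_0(h)$. The fiber is therefore $\omega\otimes L^2(SL_2)$, with the stated actions. ∎

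Let $G'$ be the simply connected group whose roots are the roots of $G$ orthogonal to $e_1+e_8$ in case A, and to $e_1-e_2$ in case D. It has type $E_6$ or $E_7$ respectively. It contains the dual pair
$$SL_2(\alpha_4)\times H_3 .$$
Let $V'$ be the minimal representation of $G'$.

**Proposition 4.3.** *Apply $FJ$ twice to $V'$, first for $H_3$ and then for $H_2$. The result is $L^2(SL_2)$, with $SL_2(\alpha_4)$ acting on the left and $SL_2(\alpha_1)$ acting on the right.*

*Proof.* Use Proposition 1.2 for the subsystem of $SL_2(\alpha_4)\times H_3$ and the root $\alpha_3$. The roots of $\mathfrak p$ are, with $\epsilon=\pm1$:

- in case A, the vectors $\frac12(\epsilon,1,*,*,*,*,-1,-\epsilon)$, with two minus signs among the stars;
- in case D, the vectors $\frac12(\epsilon,\epsilon,1,1,*,*,*,*)$, with an even number of minus signs among the stars.

Thus $\mathfrak p=W\otimes E$, where $W$ is the standard representation of $SL_2(\alpha_4)$. The space $E$ is $\wedge^2F^4$ in case A and a half-spin representation of $Spin(8)$ in case D. In both cases $H_2=Spin(E)$, and $S$ acts trivially.

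Exactly two weights of $E$ have inner product $1$ with $\alpha_2$, and they differ by $\alpha_1$. Hence $SL(X)=SL_2(\alpha_1)$, and Lemma 4.2 applies. ∎

**Proposition 4.4.** *There is a non-trivial character $\psi'$ of $U$ such that*
$$FJ^3(V)\cong L^2(U\backslash SL_2,\psi').$$

*Proof.* By Proposition 1.2, $FJ(V)$ is the Weil representation $\omega_{\mathfrak p}$ of $H_3$. Now $\mathfrak p$ is spanned by the root vectors of the roots $\beta$ of $G$ that are not roots of $H$ and satisfy $(\beta,\alpha_4)=1$.

These are exactly the roots of $G'$ having inner product $1$ with $\alpha_4$. Moreover, $H_3$ is the group $M$ attached to $G'$ and $\alpha_4$. Let $Z$ be the root subgroup of $\alpha_4$. Theorem 1.1 for $G'$ gives
$$V'|_{Z\times H_3}\cong\int^\oplus_{F^\times}\psi_t\boxtimes\omega_{\mathfrak p,t}\,dt,$$
where $\omega_{\mathfrak p,t}$ is the Weil representation defined using $\psi_t$.

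Apply $FJ^2$ to both sides. By Proposition 4.3, the left side becomes $L^2(SL_2)$, with $Z$ acting on the left through a maximal unipotent subgroup. Disintegrating under $Z$, we find that
$$FJ^2(\omega_{\mathfrak p,t})\cong L^2(U\backslash SL_2,\psi_{ct})$$
for almost all $t$. The constant $c\neq 0$ depends only on the identifications made.

Up to isomorphism, both sides depend only on the square class of $t$. Square classes are open, so the isomorphism holds for $t=1$. ∎

## 5. Θ-lifts from $SL(2)$

Let $\mathcal T$ be the set of irreducible tempered $\psi'$-generic representations of $SL_2(F)$. Let $\mu$ be the restriction of the Plancherel measure to $\mathcal T$. The Whittaker–Plancherel theorem (see [SV]), together with the uniqueness of Whittaker functionals, gives
$$L^2(U\backslash SL_2,\psi')\cong\int_{\mathcal T}^\oplus\tau\,d\mu(\tau).\tag{5.1}$$
The atoms of $\mu$ are the square integrable members of $\mathcal T$. The rest of $\mu$ is carried by the irreducible principal series $\tau_\chi$.

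**Theorem 5.1.** *Let $(G,H)$ be $(E_7,SL(8))$ or $(E_8,Spin(16))$, over any local field of characteristic $0$. Let $\tau\in\mathcal T$ be square integrable or an irreducible principal series.*

1. *Up to isomorphism there is exactly one representation $\Theta(\tau)$ of $H$ of Ikeda type with $FJ^3(\Theta(\tau))\cong\tau$. It is irreducible, and $\Theta(\tau)\cong\Theta(\tau')$ only if $\tau\cong\tau'$.*
2. *The restriction of $V$ to $H$ is*
$$V|_H\cong\int_{\mathcal T}^\oplus\Theta(\tau)\,d\mu(\tau).$$
*In particular it is multiplicity free. Its irreducible subrepresentations are the $\Theta(\tau)$ with $\tau$ square integrable.*
3. *If $\tau=\tau_\chi$, then $\Theta(\tau)\cong I_4(\chi)$.*

*Proof.* Uniqueness, irreducibility and injectivity in (1) follow from Theorem 2.3. For principal series, existence and statement (3) follow from Proposition 3.1.

By Proposition 4.1 we may apply Theorem 2.3 to $V$. Together with Proposition 4.4 and (5.1), this gives
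$$\operatorname{End}_H(V)=\operatorname{End}_{SL_2}\big(L^2(U\backslash SL_2,\psi')\big)=L^\infty(\mathcal T,\mu).$$
Disintegrate $V$ with respect to this algebra, so that $V\cong\int^\oplus V_\tau\,d\mu(\tau)$.

Almost every $V_\tau$ is of Ikeda type. Since $FJ$ commutes with direct integrals, $FJ^3(V_\tau)\cong\tau$ for almost every $\tau$. This holds in particular at every atom of $\mu$, which proves existence for square integrable $\tau$.

By uniqueness, $V_\tau\cong\Theta(\tau)$ almost everywhere. The irreducible subrepresentations of $V$ correspond to the minimal projections of $L^\infty(\mathcal T,\mu)$, that is, to the atoms. This proves (2). ∎

We can now read off Satake parameters. The dual group of $SL(2)$ is $PGL_2(\mathbb C)$. Put $d=4$ in case A and $d=8$ in case D. The tensor product of the standard representation with the irreducible representation of dimension $d$ defines a homomorphism
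$$\Psi:PGL_2(\mathbb C)\times SL_2(\mathbb C)\to\widehat H .$$
Here $\widehat H$ is $PGL_8(\mathbb C)$ or $PSO_{16}(\mathbb C)$. In case D we choose the conjugacy class of $\Psi$ that matches the parabolic subgroup $Q$.

**Corollary 5.2.** *Let $F$ be $p$-adic with residue field of order $q$. Let $\tau_\chi$ be irreducible and spherical, with Satake parameter $s$. Then $\Theta(\tau_\chi)$ is spherical, with Satake parameter*
$$\Psi\big(s,\operatorname{diag}(q^{1/2},q^{-1/2})\big).$$

*Proof.* We have $\Theta(\tau_\chi)=I_4(\chi)$. The trivial representation of $L$ contributes the image of $\operatorname{diag}(q^{1/2},q^{-1/2})$ under a principal $SL_2$ of $\widehat L$. The character $\chi\circ\lambda$ contributes $\lambda(\chi(\varpi))$, where $\varpi$ is a uniformizer and $\lambda$ is viewed as a cocharacter of $\widehat H$. These two elements are $\Psi(1,\operatorname{diag}(q^{1/2},q^{-1/2}))$ and $\Psi(s,1)$. ∎

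## 6. Speh representations

In this section $F$ is $p$-adic and $H=SL(8)$. We recall some facts about an irreducible unitary representation $\pi$ of $GL_n(F)$.

The restriction of $\pi$ to the mirabolic subgroup $P_n$ is irreducible [B]. Hence it has the form
$$(\Phi^+)^{m-1}\Psi^+(A\pi),$$
where $\Phi^+$ and $\Psi^+$ are the unitary Bernstein–Zelevinsky functors. The integer $m$ is the *depth* of $\pi$, and $A\pi$ is an irreducible unitary representation of $GL_{n-m}$.

For a square integrable representation $\delta$ of $GL_2$, let $u(\delta,k)$ be the Speh representation of $GL_{2k}$. We use the following consequence of Tadić's classification and of the formula for highest derivatives [T1]. A representation of depth $2$ is of one of two kinds.

- It is $u(\delta,k)$ for some $\delta$ and $k$. Then $Au(\delta,k)=u(\delta,k-1)$.
- It is induced from a character of a maximal Levi subgroup. Then $A\pi$ is again of this kind, or is a character.

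Finally, every irreducible unitary representation of $SL_n$ occurs in the restriction of some $\pi$. That restriction is a finite sum of $GL_n$-conjugate irreducible representations [T2].

**Lemma 6.1.** *Let $2\le k\le4$, and let $\pi$ be an irreducible unitary representation of $GL_{2k}$ whose restriction to $SL_{2k}$ is of Ikeda type. Then $\pi$ has depth $2$, and $FJ(\pi|_{SL_{2k}})$ is the restriction of $A\pi$ to $SL_{2k-2}$.*

*Proof.* Put $n=2k$. The depth is not $1$, because $Z$ acts non-trivially. So $\pi|_{P_n}=\Phi^+(\pi')$ for a representation $\pi'$ of $P_{n-1}$.

This representation is realized on $\pi'$-valued functions of a non-zero covector $\eta\in F^{n-1}$. The group $Z$ acts through the coordinate $\eta_1$. One half of $N_\alpha$ acts by characters, and the other half translates the remaining coordinates. Therefore
$$FJ(\pi|_{SL_n})=\pi'|_{SL_{n-2}}.$$

Suppose the depth is at least $3$. Then $\pi'$ is itself realized on vector-valued functions on $F^{n-2}\setminus\{0\}$. The center of $GL_{n-2}$ acts freely on this set. It therefore generates an infinite-dimensional algebra of operators commuting with $SL_{n-2}$.

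But $\pi|_{SL_n}$ has finite length, so this contradicts Theorem 2.3. Hence the depth is $2$, and $\pi'=\Psi^+(A\pi)$. ∎

**Theorem 6.2.** *Let $\tau\in\mathcal T$ be square integrable. Then $\Theta(\tau)$ is a summand of $u(\delta,4)|_{SL_8}$, where $\delta$ is a square integrable representation of $GL_2$ whose restriction to $SL_2$ contains $\tau$.*

*Proof.* Choose $\pi$ whose restriction to $SL_8$ contains $\Theta(\tau)$. Conjugation by diagonal matrices preserves Ikeda type. So the whole restriction of $\pi$ is of Ikeda type.

Apply Lemma 6.1 and Proposition 2.2 three times. They show that $\pi$, $A\pi$ and $A^2\pi$ have depth $2$, and that the restriction of $\delta=A^3\pi$ to $SL_2$ contains $\tau$. Thus $\delta$ is square integrable.

This is impossible if $\pi$ is induced from a character. Therefore $\pi=u(\delta,4)$. ∎

## 7. Other symmetric subgroups

Let $F$ be arbitrary again. Up to isogeny and passage to the identity component, the split symmetric subgroups of $G$ are:
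$$SL(8),\quad SL(2)\times Spin(12),\quad GL(1)\times E_6\qquad\text{in } E_7,$$
$$Spin(16),\quad SL(2)\times E_7\qquad\text{in } E_8 .$$

**Theorem 7.1.** *The restriction of $V$ to each of these five groups is multiplicity free, that is, its commutant is abelian.*

*Proof.* Two cases are contained in Theorem 5.1. For the others we use only that $FJ$ is injective on intertwining operators, which follows from (1.1).

Consider the pair $SL(2)\times Spin(12)$. By Proposition 4.3 in case D, the commutant of $Spin(12)$ embeds into the commutant of the right regular representation of $SL_2$. That algebra is generated by the left translations. So the commutant of the product embeds into its center, which is abelian.

Next consider $SL(2)\times E_7$. Apply Proposition 1.2 with a root of $E_7$. The space $\mathfrak p$ is $W\otimes E$, where $E$ is the split quadratic space of dimension $12$. By Lemma 4.2, a second application of $FJ$ gives $L^2(SL_2)$. We conclude as before.

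Finally consider $E_6\subset E_7$. Here $M=SL_6$, and $\mathfrak p$ is the sum of the standard representation and its dual. Hence $FJ(V)=L^2(F^6)$. The Mellin transform decomposes this space into the representations of $SL_6$ induced from unitary characters of the stabilizer of a line. These are irreducible and pairwise inequivalent. So already the commutant of $E_6$ is abelian. ∎
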